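\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Cset}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\la}{\lessapprox}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the least Mahler measure of resultants in a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least Mahler measure of a sparse resultant whose Newton polytope has dimension $d$, for $d\le4$ and for all sufficiently large $d$. It equals $m(1+s_1+\dots+s_d)$, and it is attained exactly by the resultants with $d+1$ terms. We also show that the gap to the next value is asymptotic to $1/(2d)$. It follows that a bounded interval contains only finitely many Mahler measures of resultants.
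\end{abstract}
\maketitle

\noindent{\sc Keywords.} Sparse resultants, Mahler measure, Newton polytope, linear forms, subharmonic functions.

\section{Introduction}

Fix finite sets $\A_i=\{a_{i1},\dots,a_{ik_i}\}\subset\Zset^n$ for $0\le i\le n$, put $k=k_0+\dots+k_n$, and consider the Laurent polynomials
\[F_i=\sum_{j=1}^{k_i}x_{ij}{\bf t}^{a_{ij}},\qquad i=0,\dots,n.\]
For $I\subset\{0,\dots,n\}$ let $L_I$ be the vector space spanned by the differences $a_{ij}-a_{ij'}$ with $i\in I$. The family will always be \emph{essential}: every $k_i\ge2$, and $\dim L_I\ge|I|$ for every proper subset $I$. The systems with a common root in $(\Cset^*)^n$ are then dense in an irreducible hypersurface. Its primitive equation $R\in\Zset[x_{ij}]$ is the \emph{sparse resultant} \cite{stu}. We call $x_{i1},\dots,x_{ik_i}$ its $i$th \emph{group} of variables.

The Mahler measure $m(P)$ of a Laurent polynomial is the mean of $\log|P|$ on the unit torus. We write $N(P)$ for the Newton polytope and call $\dim N(P)$ the \emph{dimension} of $P$. The basic examples are
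\[\mu_p:=m(x_1+\dots+x_p)=m(1+s_1+\dots+s_{p-1}).\]
One has $\mu_2=0$. Smyth \cite{smy,Boy} evaluated $\mu_3=0.32306\ldots$ and $\mu_4=7\zeta(3)/(2\pi^2)=0.42627\ldots$, and the value $\mu_5=0.54441\ldots$ is computed in \cite{BSWZ}. With $\gamma$ denoting Euler's constant,
\begin{equation}\label{asym}
\mu_p=\tfrac12\log p-\tfrac\gamma2+O\big(\tfrac{\log p}{p}\big),
\end{equation}
see \cite{smy,RTV}.

Sombra \cite{som} bounded $m(R)$ from above in terms of mixed volumes. In the other direction, D'Andrea and Lal\'{\i}n \cite[Theorem 1]{DL} proved that $m(R)=0$ if and only if $R$ has dimension one. They also evaluated $m(R)$ in several cases of dimension at most four (see also \cite{Lal}). In particular, the generic $3\times3$ determinant has measure $9\zeta(3)/(2\pi^2)=0.54807\ldots$. The lower bounds for general polynomials in \cite{AD,DS,AV} deteriorate when the degree or the number of terms grows.

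We give the theorem of D'Andrea and Lal\'{\i}n a sharp quantitative form. If $R$ has dimension $d$, and $d\le4$ or $d$ is sufficiently large, then Theorem \ref{main} states that
\begin{equation}\label{goal}
m(R)\ \ge\ m(1+s_1+\dots+s_d),
\end{equation}
with equality exactly when $R$ has $d+1$ terms. There is no restriction on $n$ or on the supports. The theorem also locates the second smallest value asymptotically. We expect (\ref{goal}) to hold for every $d$, but finitely many dimensions, starting with $d=5$, remain open. For those we only prove the weaker bounds of Corollary \ref{cor}.

Inequality (\ref{goal}) is a special property of resultants. For $d\ge3$ the polynomial $\sum_{j=1}^d(s_j+s_j^{-1})$ is irreducible of dimension $d$, and rotating all the $s_j$ together shows that its measure is $\mu_d<\mu_{d+1}$.

Section \ref{s2} contains the statement and some reductions, and Section \ref{s3} treats $d\le4$. For large $d$ we study the differences between consecutive faces in a flag of $N(R)$. Section \ref{s4} shows that these differences vary often along some flag, unless $R$ contains a long linear form. Section \ref{s5} shows that they can vary only rarely when $m(R)$ is small. In Section \ref{s6} we deduce that $R$ is almost a linear form, and we then compare it with one exactly.

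Three standard ideas are used. They are the uncrossing of tight sets from matching theory \cite{LP}, the complex convexity behind inequalities for analytic martingales \cite{DGT}, and Lindeberg's replacement method \cite{Lin}.

\section{Resultants with least Mahler measure}\label{s2}

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $d_0$ with the following property.
\begin{enumerate}
\item[(a)] If $R$ is a resultant of dimension $d$, with $d\le4$ or $d\ge d_0$, then $m(R)\ge\mu_{d+1}$. Equality holds if and only if $R$ has exactly $d+1$ terms.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(b)] the least Mahler measure of a resultant of dimension $d$ with more than $d+1$ terms is
\[\mu_{d+1}+\frac{1+o(1)}{2d}\qquad(d\to\infty).\]
\end{enumerate}
\end{thm}

The supports $\{0,1\}$ and $\{0,\dots,d\}$ give a resultant of dimension $d$ with $d+1$ terms.

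We first fix some notation. A \emph{weight} is a vector $w\in\Zset^k$, giving the value $w\cdot\alpha$ to the monomial $x^\alpha$. The degree $\deg_x$ in one variable is a \emph{coordinate weight}. The \emph{width} of $w$ on $P$ is the difference between its extreme values on the terms of $P$. The sum $\ini_wP$ of the terms of least weight is a \emph{face} of $P$.

The symbols $\E$ and $\Prob$ refer to Haar measure on the unit torus, and $\E_wf(x)$ is the mean of $f(\zeta^wx)$ over $|\zeta|=1$. If $\Phi$ is convex and nondecreasing in each argument, subharmonicity in $\zeta$ gives
\begin{equation}\label{sub}
\E_w\Phi(\log|P|,\log|Q|,\dots)\ge\Phi(\log|\ini_wP|,\log|\ini_wQ|,\dots).
\end{equation}
In particular $m(P)\ge m(\ini_wP)$, and $m(P)\ge0$ when $P\ne0$ has integer coefficients. We also have
\begin{equation}\label{ronkin}
m(c_1x_1+\dots+c_px_p)\ge\mu_p+\frac1p\sum_i\log|c_i|,
\end{equation}
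because the left side is a convex symmetric function of the $\log|c_i|$.

We use three known facts.
\begin{itemize}
\item[(R1)] $R$ is absolutely irreducible, involves every variable, and has dimension $k-2n-1=1+\sum_i(k_i-2)$. Its coefficients at the vertices of $N(R)$ are $\pm1$ \cite[Section 1, Corollary 3.1, Theorem 6.1]{stu}.
\item[(R2)] Every face of $R$ is, up to sign, a monomial times a product of resultants of essential families, each in a subset of the variables \cite[Theorem 4.1]{stu}, \cite[Theorem 1.1]{DJS}.
\item[(R3)] $R$ is homogeneous of some degree $D_i\ge1$ in the $i$th group. Over an algebraic closure of the field of the other variables it is a product of linear forms in this group, with no zero coefficient. If the differences $a_{lj}-a_{lj'}$ generate $\Zset^n$, then $D_i$ is the mixed volume of the other supports \cite{PS}.
\end{itemize}
By (R1), a resultant of dimension $d$ with $d+1$ terms has measure $\mu_{d+1}$.

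From now on we allow $n=0$, and we allow repeated points in a support, each with its own variable. This gives nothing new. Indeed, we may multiply a repeated term $x{\bf t}^a$ by a new unknown $s$ and add the equation $y_1+y_2s$. The family stays essential, and the resultant changes by the substitution $x\mapsto-xy_1/y_2$ and a monomial factor. Hence (R1)--(R3) remain true.

Call a Laurent polynomial \emph{flat} if it is, up to sign, a monomial times a product of binomials $1\pm x^\beta$ with $\beta$ primitive. Flat polynomials have measure zero, and their faces are flat.

\begin{lem}\label{deg}
We have $m(R)\ge D_i\mu_{k_i}$ for all $i$. If a face $Q$ of $R$ is not flat, there is a variable $x$ such that the part $Q'$ of $Q$ of highest degree in $x$ satisfies $m(Q')\le m(Q)-\mu_3$.
\end{lem}

\begin{proof}
Let $R_{ij}$ be the coefficient of $x_{ij}^{D_i}$. Applying (\ref{ronkin}) to the linear factors in (R3) and integrating over the other groups gives
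\[m(R)\ge D_i\mu_{k_i}+\frac1{k_i}\sum_jm(R_{ij}).\]
This proves the first claim. If $Q$ is not flat, then by (R1) and (R2) one of its factors is a resultant with a group of at least three variables. The displayed inequality provides a variable $x$ for which the measure of this factor drops by at least $\mu_3$. The measures of the other factors do not increase.
\end{proof}

A resultant is \emph{reduced} if every $k_i\ge3$. It then has fewer than $3d$ variables.

\begin{lem}\label{red}
Let $R$ have dimension $d\ge2$. There are an integer $\eta\ge1$ and a reduced resultant $R^*$, in the variables of the groups with $k_i\ge3$, such that $m(R)=\eta\,m(R^*)$ and forgetting the other variables maps $N(R)$ bijectively onto $\eta N(R^*)$. If $\eta=1$, then $\pm R^*$ arises from $R$ by giving the other variables values $\pm1$. If some face of $R$ is a trinomial of dimension two, then $\eta=1$.
\end{lem}

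\begin{proof}
We remove the binomials one at a time. After a translation and a change of basis, such an equation reads $y_1+y_2t_n^b$ with $b\ge1$. Let $c$ be the vector of last coordinates of the remaining $a_{ij}$, and put $\tilde R(x)=R(1,-1,x)$. By homogeneity, the pullback of $R$ under the covering of tori $(\lambda,s,x)\mapsto(\lambda,-\lambda s^b,s^cx)$ is a monomial times $\tilde R$. So $\tilde R$ is squarefree, $m(\tilde R)=m(R)$, and $N(R)$ projects bijectively onto $N(\tilde R)$.

Forgetting the last coordinate of the remaining supports gives an essential family in $\Zset^{n-1}$, with resultant $R'$. The zero set of $\tilde R$ in the torus is the union of those of the $R'(\zeta^cx)$ with $\zeta^b=1$. Thus $\tilde R$ is a constant times a product of some of these polynomials, one of which is $R'$. The constant has modulus one by (R1). A trinomial of dimension two is irreducible as a Laurent polynomial, so there is only one factor if such a trinomial is a face. Induction finishes the proof.
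\end{proof}

We call $R$ \emph{simple} if $\eta=1$. A simple resultant has the same number of terms as $R^*$. By the lemma, it is enough to prove the lower bounds and the equality statement of Theorem \ref{main} for reduced resultants.

\section{The minimum in dimensions two, three and four}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}(a) for $d\le4$]
For $d=1$ the resultant is a binomial. Let $R$ be reduced with $2\le d\le4$. We may assume that the differences generate $\Zset^n$. If some $D_i\ge2$, then $m(R)\ge2\mu_3>\mu_5$ by Lemma \ref{deg}. So suppose that all the mixed volumes equal one. Since $\sum(k_i-2)=d-1$, we have $n\le2$.

We list the possibilities up to monomial changes of variables and flat factors. Each occurrence of $S_p$ denotes a sum of $p$ new variables.

If $n=0$, then $R=S_{d+1}$. If $n=1$, both supports consist of copies of $0$ and $1$. We obtain $S_4$ or $1+S_2S_2$ for $d=3$, and $S_5$, $1+S_3S_2$ or $S_2+S_2S_2$ for $d=4$.

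If $n=2$, then $d=4$, and each support is a triangle or a primitive segment with one endpoint doubled. By Minkowski's inequality and its equality case, two lattice triangles of mixed area one are translates of the same unimodular triangle. The cases are as follows.
\begin{itemize}
\item Three triangles give the $3\times3$ determinant.
\item With two triangles, the segment is parallel to an edge. Expanding the determinant along its row gives $S_2+S_2S_2$.
\item With one triangle, the segments form a basis and the triangle is half of the unit square. This gives $1+S_2^{\pm1}+S_2^{\pm1}$, that is, $S_5$, $1+S_3S_2$ or $1+1/S_2+1/S_2$.
\item Three segments have directions $e_1,e_2,e_1\pm e_2$, and give $S_2+S_2S_2$ or $1+S_2S_2S_2$.
\end{itemize}
In the cases $S_{d+1}$ the resultant has $d+1$ terms. We show that the others have measure greater than $\mu_{d+1}$. For the determinant this follows from the values quoted in the introduction.

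Let $\xi=\log|S_2|$. For $s\ge0$ we have $\Prob(\xi<-s)=\frac2\pi\arcsin(\e^{-s}/2)\ge\e^{-s}/\pi$. Take $Q=S_3$ or $Q=1+1/S_2$, so that $m(Q)=\mu_3$. By convexity,
\[m(1+S_2Q)=\E(\xi+\log|Q|)^+\ge\E(\xi+\mu_3)^+\ge\mu_3+\frac{\e^{-\mu_3}}\pi>0.55>\mu_5 .\]
This settles $1+S_3S_2$ and $1+1/S_2+1/S_2$.

In the remaining cases $m(R)=\frac12\E|X|$, where $X$ is a signed sum of $d-1$ independent copies of $\xi$. We use
\[\tfrac12\E|X|=\frac1\pi\int_0^\infty\frac{1-\operatorname{Re}\E\,\e^{\mathrm itX}}{t^2}\dd t .\]
From $\E\,\e^{\mathrm it\xi}=\Gamma(1+\mathrm it)/\Gamma(1+\mathrm it/2)^2$ we get $|\E\,\e^{\mathrm it\xi}|^2=u(\pi t/2)$, where $u(x)=\tanh(x)/x$. Hence $m(R)\ge I(\frac{d-1}2)$, where
\[I(r)=\frac12\int_0^\infty\frac{1-u(x)^r}{x^2}\dd x .\]
Summing residues at the poles of $\tanh$ gives $I(1)=7\zeta(3)/(2\pi^2)=\mu_4$ and $I(2)=62\zeta(5)/\pi^4=0.65999\ldots$. For $1+S_2S_2$ the inequality is strict, since the characteristic function of $X$ is not real.

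On $[1,3]$ we have $\frac14<u\le\tanh1$, so $(\sqrt u-u)^2>0.012$ there. Therefore
\[I(\tfrac32)=\frac{I(1)+I(2)}2+\frac14\int_0^\infty\frac{(\sqrt u-u)^2}{x^2}\dd x>0.543+0.002>\mu_5.\qedhere\]
\end{proof}

\section{Flags and linear parts of resultants}\label{s4}

Two Laurent polynomials are \emph{similar}, written $P\sim Q$, if $P/Q$ is a monomial up to sign.

\begin{defn}
A \emph{flag} of a resultant $R$ of dimension $d$ is a sequence of weights $w_d,\dots,w_1$ such that the faces $R_d=R$, $R_{j-1}=\ini_{w_j}R_j$ are distinct. Put $\Delta_j=R_j-R_{j-1}$. An index $j\ge2$ is a \emph{break} if $\Delta_j\not\sim\Delta_{j-1}$.

A \emph{linear part of size $p$} is a partition of the terms, $R=A+B_1+\dots+B_p$, into nonzero polynomials with $B_1\sim\dots\sim B_p$, together with weights $u_1,\dots,u_p$ such that $u_i$ has a constant value on $R-B_i$ and that value plus one on $B_i$.
\end{defn}

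In a flag, $R_j$ has dimension $j$, and the weights $w_j$ together separate the terms of $R$. A \emph{coordinate flag} is a flag made of coordinate weights. The result of this section is the following.

\begin{thm}\label{dich}
There is a constant $c>0$ such that every simple resultant of dimension $d\ge2$ has
\begin{enumerate}
\item[(a)] a coordinate flag with at least $c\,d/\log d-1$ breaks, or
\item[(b)] a linear part of size at least $d/8$ whose weights, taken in any order, begin a coordinate flag.
\end{enumerate}
\end{thm}

We need two lemmas. A set of variables is \emph{removable} if the family of $n+1$ supports stays essential when the corresponding points are deleted. Subsets of removable sets are removable.

Let $V$ be the space of rational weights modulo those that are constant on $N(R)$. By (R1), it is the quotient of $\Qset^k$ by the vectors $(c_i+u\cdot a_{ij})_{ij}$. Let $b_x\in V$ be the class of $\deg_x$.

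\begin{lem}\label{span}
The space $V$ is spanned by the $b_x$ such that $x$ is removable or lies in a group of size two. A reduced resultant has a removable set of at least $d/2$ variables.
\end{lem}

\begin{proof}
For a nonempty set $I$ of groups, with complement $C$, let $V_I$ be the span of the $b_x$ from these groups. Then $\dim V/V_I=\sum_{i\in C}(k_i-1)-\dim L_C$, so
\[\rho(I):=\dim V_I-\sum_{i\in I}(k_i-2)=1+\dim L_C-|C|\ge1 .\]
Call $I$ \emph{tight} if $\rho(I)=1$. Since $\rho$ is submodular, the union of two intersecting tight sets is tight. The $b_x$ of one group sum to zero, and $\rho\ge1$ shows that this is their only relation.

Suppose that $k_i\ge3$ and that a variable $x$ of the $i$th group is not removable. Then there is a proper set $C\ni i$ with $\dim L_C=|C|$ such that deleting $x$ lowers this dimension. Some linear form is then constant on each support in $C$, except at the point belonging to $x$. So $b_x\in V_I$ for the tight complement $I$ of $C$. Enlarging $I$, we may take it to be a \emph{branch at $i$}, meaning a maximal tight set not containing $i$. Distinct branches at $i$ are disjoint.

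Let $V'$ be the span in the statement, and suppose $V'\ne V$. Choose a variable $x$, say in group $i$, and a branch $I$ at $i$, with $b_x\in V_I\setminus V'$ and $|I|$ minimal. Some group $l\in I$ has a vector outside $V'$. It then has two of them, and $k_l\ge3$. They lie in $V_{I_1}$ and $V_{I_2}$ for branches $I_1,I_2$ at $l$. Since
\[1\le\rho(I_s\cup\{l\})=2-\dim(V_{I_s}\cap V_{\{l\}}),\]
the sets $I_s\cup\{l\}$ are tight and $I_1\ne I_2$. One of the two branches, say $I_1$, omits $i$. Then $I\cup I_1$ is tight and omits $i$, so $I_1\subset I\setminus\{l\}$. This contradicts minimality.

Now let $R$ be reduced and let $J$ be a maximal removable set. The family left after deleting $J$ has no removable variable and at most $|J|$ groups of size two. Its resultant has dimension $d-|J|$. The first claim gives $d-|J|\le|J|$.
\end{proof}

If $x$ is removable, then $R|_{x=0}$ is nonzero and is divisible by the resultant $R^-$ of the smaller family, which has dimension $d-1$. Taking faces is multiplicative, so $\deg_x$ followed by a flag of $R^-$ is a flag of $R$. By induction and Lemmas \ref{red} and \ref{span}, every resultant has a coordinate flag. Moreover, any ordering of a removable set begins one. During these first steps, each $R_j$ is divisible by the resultant of the current family.

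The next lemma shows that linearity can be tested on few variables at a time.

\begin{lem}\label{local}
Let $J$ be a nonempty removable set. For $T\subset J$, let $P_T$ be the resultant of the family with $J\setminus T$ deleted. Suppose that $P_T$ has total degree one in the variables of $T$ whenever $1\le|T|\le1+\log_2k$. Then $R=P_J$ has total degree one in the variables of $J$.
\end{lem}

\begin{proof}
Write $x_l$ for the variables in $J$ and $y_\nu$ for the others. Attach to the variable $x_{ij}$ the vector $(e_i,a_{ij})\in\Zset^{n+1}\times\Zset^n$. A point $\pi$ with nonzero coordinates has the form $(\lambda_i{\bf t}^{a_{ij}})$ if and only if $\pi^{\bf n}=1$ for every integer relation $\bf n$ among these vectors.

The gradient of a resultant at a general zero has this form. Indeed, the resultant vanishes on the linear space of systems with a given root, and it divides none of its partial derivatives.

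Write $P_{\{l\}}$ as a function of $y$ times $1+x_lh_l(y)$, and put $H=\sum_lx_lh_l$. For $T$ as in the hypothesis and $l\in T$, setting the other variables of $T$ to zero in $P_T$ gives a nonzero multiple of $P_{\{l\}}$. Hence $P_T$ is a function of $y$ times $1+\sum_{l\in T}x_lh_l$.

The vector attached to $x_l$ is an integer combination of those attached to the $y_\nu$. Otherwise some character would be trivial on the latter but not on the former. The zero set of $P_{\{l\}}$ would then be invariant under $x_l\mapsto\zeta x_l$ for some $\zeta\ne1$, which is impossible in degree one. So the relations are generated by those involving at most one variable of $J$.

Take such a relation, with coefficient $n_0$ at $x_l$ and $n_\nu$ at $y_\nu$. Its coefficients sum to zero. We claim that
\begin{equation}\label{toric}
(-h_lH)^{n_0}\prod_\nu(\partial H/\partial y_\nu)^{n_\nu}=1 .
\end{equation}
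Suppose first that $x$ is supported on a set $T\ni l$ with $|T|\le1+\log_2k$. Then (\ref{toric}) holds where $H=-1$, by the gradient property of $P_T$. By homogeneity in $x$ it holds for all such $x$.

The gradient property of $P_{\{l\}}$ also shows that each factor in (\ref{toric}) is a linear form over $\Cset(y)$ with nonzero coefficient at $x_l$. Divide each form by this coefficient. By the case $T=\{l\}$, this does not change the product. Collect equal forms, and suppose that some survive with nonzero exponent. There are at most $k$ of them. Choose a coordinate in which they do not all agree, and keep those having its least frequent value. After at most $\log_2k$ such steps a single form is left. Let $T$ consist of $l$ and the chosen coordinates. On $T$ this form is not proportional to any other survivor, which contradicts unique factorization. This proves (\ref{toric}).

Thus at a general point of $\{H=-1\}$ the gradient of $H$ is $(\lambda_i{\bf t}^{a_{ij}})$ with all $\lambda_i\ne0$. Since $H$ has degree zero in each group, Euler's identity gives $\lambda_iF_i({\bf t})=0$ for all $i$. So $R$ vanishes on $\{H=-1\}$. Being irreducible over $\Cset(y)$, it is proportional to $1+H$.
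\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Passing from a simple resultant to $R^*$ is an affine bijection on exponents, and it preserves similarity between sums of terms in both directions. So we may assume that $R$ is reduced.

Start with a removable set $J$ of at least $d/2$ variables. As long as $R$ has total degree at least two in $J$, Lemma \ref{local} provides a \emph{block} $T\subset J$, with $|T|\le1+\log_2(3d)$, such that $P_T$ has total degree at least two in $T$. Replace $J$ by $J\setminus T$ and repeat. We obtain blocks $T_1,\dots,T_s$ and a final set $J'$.

Suppose that $|J'|\ge d/4$. Then $R=A+\sum_{x\in J'}xC_x$, with $A$ and the $C_x$ free of the variables of $J'$. The $C_x$ are nonzero. So is $A$, because $A+xC_x$ is divisible by a resultant involving $x$. If one similarity class contains at least half of the $C_x$, we have (b). Otherwise $J'$ can be ordered so that consecutive $C_x$ are not similar. A flag beginning with this ordering has at least $d/4-1$ breaks.

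Suppose now that $|J'|<d/4$, so that $s\gg d/\log d$. Take a coordinate flag that deletes $J'$ and then $T_s,\dots,T_1$, ordering each block as follows. Let $T$ be a block and $P=P_T$ its resultant. If $P$ has degree at least two in some $x\in T$, delete $x$ first. Otherwise some term of $P$ contains two variables $x,x'\in T$, and we delete $x$ first and $x'$ second.

Let $j$ be the index at which $x$ is deleted, so that $P$ divides $R_j$. Write $w_{j-1}=\deg_{x'}$ in both cases. We claim that if $j\ge3$, then $j$ or $j-1$ is a break. This gives at least $(s-1)/2$ breaks and proves (a).

Suppose that neither is a break. Since $\Delta_j\sim\Delta_{j-1}\sim\Delta_{j-2}$, each of $\Delta_j$ and $\Delta_{j-1}$ contains a single power of $x$ and a single power of $x'$. In particular $R_j$ is a binomial in $x$, and $R_{j-1}$ is a binomial in $x'$.

In the second case, write $P=c_{00}+xc_{10}+x'c_{01}+xx'c_{11}$ with $c_{11}\ne0$. Also $c_{10}\ne0$, because $P|_{x'=0}$ is divisible by a resultant involving $x$. Then $c_{10}+x'c_{11}$ divides $\Delta_j$, a contradiction.

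In the first case, (R3) shows that the roots of $P$ in $x$ are linear forms in the other variables of its group. They are roots of the binomial $R_j$, so they differ by roots of unity. Hence $P|_{x=0}$ is, as a polynomial in that group, a scalar times a power of one linear form, with exponent at least two. It is divisible by the resultant $P^-$ obtained by deleting $x$, which is irreducible and involves that group. Therefore $(P^-)^2$ divides $P|_{x=0}$, and so it divides $R_{j-1}$. Since $P^-$ and $R_{j-1}$ both have dimension $j-1$, the polynomial $P^-$ has a nonzero root in $x'$. But a binomial has no nonzero multiple root.
\end{proof}

\section{Flags of resultants with small Mahler measure}\label{s5}

In this section and the next, $d$ is large and $R$ is a reduced resultant of dimension $d$ with
\begin{equation}\label{small}
m(R)\le\mu_{d+2}.
\end{equation}
Then $m(R)\le\frac12\log d$. By Lemma \ref{deg}, the degree of $R$ in each variable is at most $D:=\lfloor2\log d\rfloor$.

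\begin{thm}\label{few}
A flag of $R$ whose weights have width at most $D$ on $R$ has $O(d^{17/18})$ breaks.
\end{thm}

We write $X\la Y$ if $X\le(\log d)^CY$ for an absolute constant $C$. For a polynomial $f(\zeta)$ of degree at most $W$, factoring into linear terms gives
\begin{equation}\label{onevar}
\|f\|_2\le2^W\e^{m(f)},\qquad\big\|\log|f|-m(f)\big\|_2\le W .
\end{equation}

For $K>0$ define
\[q_K(z)=\begin{cases}|z|^2,&|z|\le K,\\ K^2\log(\e|z|^2/K^2),&|z|\ge K.\end{cases}\]
This function is convex in $\log|z|$ and is everywhere at least the second expression. Its Laplacian $\nabla^2q_K$ is $4$ on the disc $|z|<K$ and $0$ outside.

Let $u$ be subharmonic on $\Cset$, with $\nabla^2u\ge4c\ge0$ on the disc of centre $z$ and radius $K$. Then $u(z+\cdot)-cq_K$ is subharmonic. So for $f(0)=0$, with integrals denoting means on the unit circle,
\begin{equation}\label{gain}
\int u(z+f)\ge u(z)+c\int q_K(f).
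\end{equation}
If moreover $\deg f\le W$, then
\begin{equation}\label{qnorm}
\int q_K(f)\ge q_{K/\sqrt W}(\|f\|_2).
\end{equation}
To see this, replace $f$ by $\e^\lambda f$. Since $\sup|f|\le\sqrt W\|f\|_2$, the two sides agree while $\e^\lambda\|f\|_2\le K/\sqrt W$. Beyond that point the left side is convex in $\lambda$, and the right side is its tangent line.

The size of $R$ may fluctuate widely because of approximate binomial factors. The first lemma isolates them.

\begin{lem}\label{Z}
There is a flat face $Z$ of $R$ such that
\begin{equation}\label{tail}
\E\big(\log|Z/R|-D^2\tau\big)^+\le D^2\e^{-\tau}\qquad(\tau\ge0).
\end{equation}
It satisfies $\|\log|R/Z|\|_1\la1$ and $\dim N(Z)\la\sqrt d$.
\end{lem}

\begin{proof}
At most $m(R)/\mu_3$ applications of Lemma \ref{deg} lead to a flat face $Z$. So $R/Z$ is a product of at most $D^2$ factors $1-\alpha/x$, where $x$ is a variable and $\alpha$ does not depend on $x$. Each factor satisfies $\Prob(|1-\alpha/x|<\epsilon)\le\epsilon$. This gives (\ref{tail}). The function $g=\log|R/Z|$ has mean $m(R)$, so $L:=1+\|g\|_1\la1$. Applying (\ref{onevar}) one variable at a time also gives $\|g\|_2\le d^2$.

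Let $r=\dim N(Z)$. Choose factors $1-y_1,\dots,1-y_r$ of $Z$, where $y_l=\pm x^{\beta_l}$ and the $\beta_l$ are primitive and independent. Choose the signs so that $1-y_l$ has at least the multiplicity of $1+y_l$.

We claim that $\E(\log|R|\mid y_l)\ge0$. Take a group on which $\beta_l$ is not zero. As the group has at least three variables, $\beta_l$ has there a zero coordinate or two coordinates of the same sign. In either case there is a weight $w\perp\beta_l$, supported on the group, with exactly one negative coordinate. By (R3), all terms of $\ini_wR$ have the same exponents in this group. So no two of their exponents differ by a multiple of $\beta_l$. A generic perturbation of $w$ inside $\beta_l^\perp$ therefore selects a single term. Its circle action fixes $y_l$, and the claim follows from (\ref{sub}).

Put $\delta=\e^{-m(R)-4}$, and let $\Omega_l$ be the event that $y_l$ lies in the arc of measure $\delta$ centred at $1$. These events are independent. The factors of $Z$ in other directions have logarithmic mean zero given $y_l$. Hence
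\[\E(g\mid\Omega_l)\ge-\log(2\pi\delta)\ge m(R)+1 .\]
So $\psi=\sum_l(\delta^{-1}1_{\Omega_l}-1)$ satisfies
\[r\le\E(g\psi)\le\frac r2+d^2\,\frac r\delta\,\Prob\Big(|\psi|>\frac r{2L}\Big)^{1/2}.\]
By Chernoff's bound the probability is at most $2\exp(-r\delta/(12L^2))$. Therefore $r\delta\la1$, and $r\la\sqrt d$.
\end{proof}

Now fix weights $v_N,\dots,v_1$. For any Laurent polynomial $P$ put $P_N=P$ and $P_{j-1}=\ini_{v_j}P_j$, and write $\E_j=\E_{v_j}$. In the next lemma, the powers of $\log d$ in the conclusions depend only on those in the hypotheses.

\begin{lem}\label{weak}
Let $P\ne0$ be an integer Laurent polynomial on which all the $v_j$ have width at most $W\la1$. Let $Y$ be flat, with $\E\log^+|P/Y|\la1$. Then $\|\log|P_j/Y_j|\|_1\la1$ for all $j$.

Put $b_j^2=\E_j|P_j/P_{j-1}-1|^2$. There are numbers $\varepsilon_j\ge0$ with $\sum\varepsilon_j\la1$ such that, whenever $Y_j=Y_{j-1}$,
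\[\E\min(1,b_j^2)\la\varepsilon_j^{1/4},\qquad\min\big(1,\exp\E\log b_j^2\big)\la\varepsilon_j .\]
The number of $j$ with $Y_j=Y_{j-1}$ and $P_j\ne P_{j-1}$ is $\la\e^{2m(P)}$.
\end{lem}

\begin{proof}
Let $X_j=\log|P_j/Y_j|$. Then $\E X_j=m(P_j)\ge0$. Also $\E X_j^+=\E\max(\log|P_j|,\log|Y_j|)$ is nondecreasing in $j$ by (\ref{sub}). This proves the first claim.

Put $\phi(t)=t+\sqrt{1+t^2}$ and
\[\varepsilon_j=\E\big(X_j+\phi(X_j)\big)-\E\big(X_{j-1}+\phi(X_{j-1})\big).\]
The function $\phi(s-t)+2t$ is convex and nondecreasing in $s$ and $t$, and $m(Y_j)=0$. So $\E\phi(X_j)$ is nondecreasing in $j$, as is $\E X_j$. Thus $\varepsilon_j\ge0$ and $\sum\varepsilon_j\la1$.

Suppose $Y_j=Y_{j-1}$ and $P_j\ne P_{j-1}$. Along a circle of $v_j$, the function $X_{j-1}$ is constant, and $f=P_j/P_{j-1}-1$ is a polynomial in $\zeta$ of degree at most $W$ vanishing at $0$. The subharmonic function $\phi(X_{j-1}+\log|z|)$ has Laplacian $\gg(1+|X_{j-1}|)^{-3}$ for $|z-1|\le\frac12$. By (\ref{gain}) and (\ref{qnorm}),
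\begin{equation}\label{weighted}
\E\big((1+|X_{j-1}|)^{-3}\min(1,b_j^2)\big)\la\varepsilon_j .
\end{equation}
The event $1+|X_{j-1}|>\varepsilon_j^{-1/4}$ has probability $\la\varepsilon_j^{1/4}$. Using (\ref{weighted}) on its complement, we get $\E\min(1,b_j^2)\la\varepsilon_j^{1/4}$.

Jensen's inequality applied to (\ref{weighted}) gives $\exp\E\log\min(1,b_j^2)\la\varepsilon_j$. By (\ref{onevar}), $\log b_j\le W+\E_j\log|1+f|$. The last term is nonnegative and has mean at most $\varepsilon_j$. Hence
\[\E\log^+b_j\le W\,\Prob(b_j>1)+\varepsilon_j\la\varepsilon_j^{1/4}.\]
If the left side is at most $1$, then $\exp\E\log b_j^2\la\varepsilon_j$. Otherwise $1\la\varepsilon_j$. This proves the second estimate.

Finally, $P_j-P_{j-1}$ is a nonzero integer polynomial, so $\E\log b_j\ge-m(P_{j-1})\ge-m(P)$. Thus $\e^{-2m(P)}\la\varepsilon_j$, and summing gives the last claim.
\end{proof}

Let $G$ be a complex Gaussian with density $\pi^{-1}\e^{-|z|^2}$, and put
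\[\Psi(z,s)=\E_G\log|z+\e^sG|=\E_G\max(\log|z|,s+\log|G|).\]
This function is convex and nondecreasing in $(\log|z|,s)$. It satisfies $\Psi(\e^cz,s+c)=\Psi(z,s)+c$ and
\[\Psi(z,s)\ge s-\tfrac\gamma2,\qquad\partial_s\Psi=\exp(-|z|^2\e^{-2s}),\qquad\nabla^2\Psi(z,0)=2\e^{-|z|^2}.\]

\begin{lem}\label{step}
Let $f\ne0$ have degree at most $W\la1$, with $f(0)=0$. Let $\frac1{3d}\le\theta\le\frac3{\sqrt d}$ and $\tau=\frac\theta2\log(\e\|f\|_2^2/\theta)$. Then, uniformly in $z$,
\[\int\Psi(z+f,0)\ge\Psi(z,\tau)-O(d^{-1/5}\tau^++d^{-2}).\]
\end{lem}

\begin{proof}
For $\tau\le0$ this follows from subharmonicity.

Let $0<\tau\le d^{-1/5}$, and put $K=\sqrt{W\theta}\le d^{-1/5}$. By (\ref{qnorm}), $\int q_K(f)\ge2\tau$. So by (\ref{gain}) the left side is at least $\Psi(z,0)+\tau\exp(-(|z|+K)^2)$. On the other hand, $\Psi(z,\tau)\le\Psi(z,0)+\tau\exp(-|z|^2\e^{-2\tau})$. Both exponentials equal $\e^{-|z|^2}+O(d^{-1/5})$.

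If $\tau>d^{-1/5}$, then $\log\|f\|_2\ge\tau+W+\log d$. The number $y=\e^{m(z+f)}$ is at least $|z|$, and at least $d\,\e^\tau$ by (\ref{onevar}). The left side is at least $\log y$, while $\Psi(z,\tau)\le\Psi(y,\tau)\le\log y+d^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
We descend along the flag, replacing the terms of $R$ by a Gaussian. Each break will contribute extra variance.

\smallskip
\emph{Merging the breaks.} Choose $\nu$ disjoint pairs $\{j-1,j\}$ with $j$ a break, where $\nu$ is at least half the number of breaks. Replace each such pair of weights by the single weight $w_{j-1}+(D+1)w_j$, which selects the same face. We obtain $N=d-\nu$ weights $v_N,\dots,v_1$ of width $\la1$, and they still separate the terms of $R$. From now on subscripts refer to these weights.

Put $\omega_j=5/2$ if $v_j$ is a merged weight, and $\omega_j=1$ otherwise. Then $\sum\omega_j=d+\nu/2$. Let
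\[a_j^2=\E_j|R_j-R_{j-1}|^2=\sum|c|^2,\]
where $c$ runs over the $v_j$-homogeneous components of $R_j-R_{j-1}$. We construct a vector $U^j$ of at most three nonzero Laurent polynomials such that
\begin{equation}\label{U}
|U^j|\le a_j,\qquad\E\log|U^j_0|^2\ge\log\omega_j .
\end{equation}
Here the norm is Euclidean, and faces of a vector are taken entry by entry.

If $v_j$ is not merged, take one component. If it is merged and there are at least three components, take three. Otherwise there are exactly two components $c\not\sim c'$, and $c_0,c_0'$ are single terms. If one of these has a coefficient other than $\pm1$, take $(c,c')$. If not, put $M=c_0/c'_0$ and take
\[U^j=(c+Mc',\,c-Mc')/\sqrt2 .\]
Then $|U_0^j|^2=2+\frac12|Q|^2$ for a nonzero integer Laurent polynomial $Q$. Since $m(Q)\ge0$, convexity gives (\ref{U}).

In all cases the entries of $U^j$ are integral up to a factor $\sqrt2$, have widths $\la1$, and are homogeneous for $v_N,\dots,v_j$.

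\smallskip
\emph{Good indices.} Apply Lemma \ref{weak} to $R$ and the face $Z$ of Lemma \ref{Z}. Call $j$ \emph{good} if $Z_j=Z_{j-1}$ and $\varepsilon_j\le d^{-16/17}$. Since $Z_j\ne Z_{j-1}$ for at most $\dim N(Z)$ indices, all but $\la d^{16/17}$ indices are good.

Let $l$ be good. Lemma \ref{weak} and (\ref{onevar}) give
\[\exp\E\log a_l^2\la\e^{2m(R)}d^{-16/17}\le d^{1/17},\qquad\E\log^+\frac{a_l}{|Z_l|}\la1 .\]
So Lemma \ref{weak} applies again, to each entry of $U^l$ (made integral) and $Y=Z_l$. It shows that
\begin{equation}\label{light}
\Big\|\log\frac{|U^l_j|}{|Z_j|}\Big\|_1\la1\quad(j<l),\qquad
\#\{j<l\text{ good}:U^l_j\ne U^l_{j-1}\}\la d^{1/17}.
\end{equation}

\smallskip
\emph{The interpolation.} Sums over $l$ will run over good indices. With $\Lambda=(\log d)^4$, put $\sigma_j=\sqrt d+\sum_{l>j}\omega_l$ and
\[s_j=\tfrac12\log\sigma_j+\frac1{\sigma_j}\Big(\sqrt d\,(\log|Z_j|-\Lambda)+\sum_{l>j}\omega_l\log\frac{|U^l_j|}{\sqrt{\omega_l}}\Big).\]
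Let $\Theta_j=\E\Psi(R_j,s_j)$. By (\ref{tail}) and (\ref{U}) respectively,
\begin{equation}\label{ends}
\Theta_N\le m(R)+O(1/d),\qquad\Theta_0\ge\tfrac12\log\sigma_0-\tfrac\gamma2-\Lambda\sqrt d/\sigma_0 .
\end{equation}
If $j$ is not good, then $\sigma_j=\sigma_{j-1}$, and (\ref{sub}) gives $\Theta_j\ge\Theta_{j-1}$.

Let $j$ be good. Put $\bar s=\E_js_j$ and $\delta_j=s_j-\bar s$. Let $s'$ be obtained from $s_j$ by replacing each $U^l_j$ by $U^l_{j-1}$. Then $s'$ is constant on the circles of $v_j$, and $s'\le\bar s$ by (\ref{sub}). By convexity,
\[\Psi(R_j,s_j)\ge\Psi(R_j,s')+\delta_j\,\partial_s\Psi(R_j,\bar s).\]
The function $\delta_j\,\partial_s\Psi(R_{j-1},\bar s)$ has mean zero. Since $\exp(-\e^{2t})$ is $1$-Lipschitz with values in $[0,1]$,
\[|\partial_s\Psi(R_j,\bar s)-\partial_s\Psi(R_{j-1},\bar s)|\le2\min(1,|R_j/R_{j-1}-1|).\]
By Lemma \ref{weak}, the right side has $L^2$ norm $\la\varepsilon_j^{1/8}\le d^{-2/17}$. Therefore
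\begin{equation}\label{e1}
\E\Psi(R_j,s')-\Theta_j\la d^{-2/17}\|\delta_j\|_2 .
\end{equation}

Put $\theta=\theta_j=\omega_j/\sigma_{j-1}$. Directly from the definitions,
\begin{align*}
2(s_{j-1}-s')&=\theta\log(|U^j|^2\e^{-2s'})-\theta\log\theta-(1-\theta)\log(1-\theta)\\
&\le\theta\log(\e\,a_j^2\e^{-2s'}/\theta)=:2\tau .
\end{align*}
The bound on $\E\log^+(a_j/|Z_j|)$ and (\ref{light}) give $\E\tau^+\la\theta$. Now apply Lemma \ref{step} to $\e^{-s'}R_j$ along each circle of $v_j$. We obtain
\begin{equation}\label{e2}
\Theta_{j-1}-\E\Psi(R_j,s')\la d^{-1/5}\theta_j+d^{-2}.
\end{equation}

\smallskip
\emph{Summing the errors.} We have $\sum\theta_j\le\log\sigma_0\la1$. For good $j$,
\[\delta_j=\frac1{\sigma_j}\sum_{l>j}\omega_l\big(\log|U^l_j|-\E_j\log|U^l_j|\big).\]
Each bracket vanishes if $U^l_j=U^l_{j-1}$. It always has $L^2$ norm $\la1$, by (\ref{onevar}) and the Fej\'er--Riesz factorization of $|U_j^l|^2$ along the circle. Also $\omega_l/\sigma_j\le\theta_l$ for $j<l$. Hence (\ref{light}) gives
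\[\sum_{j\text{ good}}\|\delta_j\|_2\la d^{1/17}\sum_l\theta_l\la d^{1/17}.\]
Summing (\ref{e1}) and (\ref{e2}), we get $\Theta_0-\Theta_N\la d^{-1/17}$.

On one hand, $\sigma_0\ge d+\nu/2-O(d^{17/18})$. On the other, (\ref{ends}), (\ref{small}) and (\ref{asym}) now give $\log\sigma_0\le\log d+O(d^{-1/18})$. Hence $\nu=O(d^{17/18})$.
\end{proof}

\section{The minimum in large dimensions}\label{s6}

We keep the assumptions of Section \ref{s5}. Let $S_a$ be a sum of $a$ independent uniform points of the unit circle, and put $g_a(z)=\E\log|z+S_a|$. This function is radial and subharmonic, $g_a(0)=\mu_a$, and $\nabla^2g_a$ is $2\pi$ times the density of $S_a$.

The characteristic function of $S_a$ is the $a$th power of the Bessel function $J_0$, which is integrable on the plane for $a\ge5$. So the local limit theorem applies. For $a=d+o(d)$ it gives, uniformly in $z$,
\begin{equation}\label{llt}
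\nabla^2g_a(z)=\frac2d\big(\e^{-|z|^2/d}+o(1)\big).
\end{equation}
In particular,
\begin{equation}\label{incr}
g_{a+1}(z)-g_a(z)\le\frac{1+o(1)}{2d},
\end{equation}
and for bounded $z$,
\begin{equation}\label{near}
g_a(z)=\mu_a+\frac{(1+o(1))|z|^2}{2d}.
\end{equation}

Let $R=A+B_1+\dots+B_p$ be a linear part of maximal size, with weights $u_i$, and put $r=d-p$. Theorem \ref{few} excludes case (a) of Theorem \ref{dich}. So such a linear part exists, and $p\ge d/8$. Averaging over the circles of the $u_i$ gives
\begin{equation}\label{split}
m(R)=m(B_1)+\E g_p(A/B_1)\ge m(B_1)+\mu_p .
\end{equation}

Consider the face $R'=A+B_1+B_2$, which has dimension $r+2$. The Laurent polynomials $A$ and $B_1$ are coprime, because a common factor would divide $R$. The weights $(u_1,u_2)$ map $N(R')$ onto a unimodular triangle. So in any factorization of $R'$ one factor is homogeneous for $u_1$ and $u_2$, and it divides $A$ and $B_1$. Thus $R'$ is irreducible, and by (R2) it is similar to a resultant.

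Adding suitable multiples of $u_1,u_2$ to a generic weight selects one term from each of $A,B_1,B_2$. By Lemma \ref{red}, this resultant is simple. The same argument shows that any resultant with a linear part of size two is simple.

\begin{lem}\label{almost}
We have $r\le d^{19/20}$, and $B_1$ is flat.
\end{lem}

\begin{proof}
Suppose that $r>d^{19/20}$, and apply Theorem \ref{dich} to $R'$. In case (a), put $u_p,\dots,u_3$ in front of the flag. This gives a flag of $R$ with $\gg r/\log d$ breaks, contradicting Theorem \ref{few}.

In case (b), $R'$ has a linear part $(B'_x)_{x\in J}$ with weights $\deg_x$ and $|J|\ge r/8$. If $B_1$ shares terms with $s$ of the $B'_x$, then $m(B_1)\ge\mu_s$ by (\ref{sub}) and (\ref{ronkin}). But $m(B_1)=O(1)$ by (\ref{split}), so $s=O(1)$. The same holds for $B_2$. After discarding $O(1)$ elements of $J$, every $B'_x$ consists of terms of $A$.

Then $\deg_x$ is constant on $B_1$, and hence on each $B_i$. Subtracting multiples of $u_3,\dots,u_p$ from it gives a weight $u'_x$ that is constant on $R-B'_x$ and larger by one on $B'_x$. By the maximality of $p$, we have $B'_x\not\sim B_1$.

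Now alternate the weights $u'_x$ with $u_3,\dots,u_p$ for as long as possible, and then use those that are left. We arrive at $R'-\sum_xB'_x$, and from there we can finish with coordinate weights. This flag has at least $\min(p-2,|J|)\gg r$ breaks, again contradicting Theorem \ref{few}.

So $r\le d^{19/20}$. Then (\ref{split}) gives $m(B_1)=o(1)$. Since $B_1$ is a face of $R$, it is flat by Lemma \ref{deg}.
\end{proof}

\begin{lem}\label{chain}
There are rational functions $h_r=A/B_1,\,h_{r-1},\dots,h_0$, each an integer Laurent polynomial divided by a flat one, such that $h_0\sim1$ and the following holds. For each $j\ge1$ there is a variable $x$ such that $h_j$ is regular at $x=0$ and $h_{j-1}=h_j|_{x=0}\ne h_j$.
\end{lem}

\begin{proof}
We construct resultants $P=\tilde A+\tilde B_1+\tilde B_2$ of dimension $j+2$, having a linear part with weights $u_1,u_2$ and with $\tilde B_1$ flat, and we put $h_j=\tilde A/\tilde B_1$. For $j=r$ take the resultant similar to $R'$. For $j=0$ the three parts are single vertex terms, so $h_0\sim1$.

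Let $j\ge1$. Since $P$ is simple, Lemma \ref{span} gives a variable $x$, removable for $P^*$, such that $b_x$ is not in the span of the classes of $u_1,u_2$. The face $P|_{x=0}$ has dimension $j+1$. It has an irreducible factor $P^-$ of that dimension, because its specialization $P^*|_{x=0}$ does. By (R2), $P^-$ is a resultant.

The weights $u_1,u_2$ remain affinely independent on $P^-$. So the complementary factor $Q$ is homogeneous for both of them. Therefore $P^-=A^-+B_1^-+B_2^-$ has a linear part of size two, with
\[\tilde A|_{x=0}=QA^-\ne0,\qquad\tilde B_i|_{x=0}=QB_i^-\ne0 .\]
Thus $B_1^-$ is flat and $h_j|_{x=0}=A^-/B_1^-$. If $h_j$ did not depend on $x$, then neither would the coprime polynomials $\tilde A$ and $\tilde B_1$, nor $\tilde B_2$. This is impossible, since $P$ involves $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for large $d$]
We show that a reduced resultant with more than $d+1$ terms satisfies
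\begin{equation}\label{gap}
m(R)\ge\mu_{d+1}+\frac{1-o(1)}{2d}.
\end{equation}
If (\ref{small}) fails, this follows from (\ref{near}). So assume (\ref{small}), and let the $h_j$ be as in Lemma \ref{chain}.

Along the circle of any weight, a flat polynomial has all its nonzero roots on $|\zeta|=1$. By dominated convergence, (\ref{gain}) remains valid for rational $f$ with no poles in the open unit disc, when $u$ is continuous and of logarithmic growth. So we may apply it to the functions below.

Put $H_j=\E g_{d-j}(h_j)$. Then $H_0=\mu_{d+1}$, and $H_r=m(R)$ by (\ref{split}). Fix $j\ge1$, and write $a=d-j$ and $\Delta=h_j-h_{j-1}$.

If $\Delta\sim1$, then $\Delta$ involves a variable on which $h_{j-1}$ does not depend. So it is uniform on the circle and independent of $h_{j-1}$, and $H_j=H_{j-1}$ exactly. If this happens for every $j$, then $A/B_1$ is a sum of $r+1$ monomials. In that case $B_1$ is a monomial and $R$ has $d+1$ terms. Hence it suffices to prove
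\begin{equation}\label{last}
H_j-H_{j-1}\ge\frac{1-o(1)}{2d}\qquad\text{whenever }\Delta\not\sim1 .
\end{equation}

We first show that $\E q_2(\Delta)\ge2$. For a generic weight, the initial term of $\Delta$ is $cM$, with $M$ a monomial and $c$ a nonzero integer. If $|c|\ge2$, then $\E q_2(\Delta)\ge q_2(c)\ge4$. If $|c|=1$, then $\Delta'=\Delta-cM$ is a nonzero integer Laurent polynomial divided by a flat one. By (\ref{gain}) with $u=q_2$ and $K=1$,
\[\E q_2(\Delta)\ge1+\E q_1(\Delta')\ge2+2\,\E\log|\Delta'|\ge2 .\]

Next we show that large values of $h_{j-1}$ contribute little. By (\ref{llt}) and (\ref{gain}), $g_p(z)-\mu_p\ge\frac18q_1(z/\sqrt d)$. By subharmonicity, $\E g_p(h_i)$ is nondecreasing in $i$. Hence for all $i$,
\[\E q_1(h_i/\sqrt d)\le8\big(m(R)-\mu_p\big)=O(d^{-1/20}).\]
So the event $\Omega=\{|h_{j-1}|>\sqrt d/\log d\}$ has probability $\la d^{-1/20}$. Since
\[q_2(\Delta)\ll\log d+q_1(h_j/\sqrt d)+q_1(h_{j-1}/\sqrt d),\]
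we get $\E(1_\Omega\,q_2(\Delta))=o(1)$.

Now average over the variable $x$ of Lemma \ref{chain}. On $\Omega$ use subharmonicity. Off $\Omega$ use (\ref{gain}) with $K=2$, together with (\ref{llt}). This yields
\[\E g_a(h_j)-\E g_a(h_{j-1})\ge\frac{1-o(1)}{2d}\,\E\big((1-1_\Omega)q_2(\Delta)\big)\ge\frac{2-o(1)}{2d}.\]
Combined with (\ref{incr}), it proves (\ref{last}), and hence (\ref{gap}). By Lemma \ref{red}, part (a) and the lower bound in part (b) follow.

For the upper bound in (b), take
\[F_0=z_1+\dots+z_{d-2}+z_0t_1t_2,\qquad F_i=x_{i1}+x_{i2}+x_{i3}t_i\quad(i=1,2).\]
The resultant is $x_{13}x_{23}(z_1+\dots+z_{d-2})+z_0(x_{11}+x_{12})(x_{21}+x_{22})$. It has dimension $d$ and $d+2$ terms. By (\ref{near}) its measure is $\mu_{d-2}+(4+o(1))/(2d)$, whereas $\mu_{d+1}=\E g_{d-2}(S_3)=\mu_{d-2}+(3+o(1))/(2d)$.
\end{proof}

We end with what follows in every dimension.

\begin{cor}\label{cor}
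There is an absolute constant $C$ such that every resultant of dimension $d$ satisfies
\[m(R)\ge\max\big\{\mu_{\min(d,4)+1},\ \tfrac12\log d-C\big\}.\]
For every $B$, the Mahler measures of resultants take only finitely many values in $[0,B]$.
\end{cor}

\begin{proof}
Passing to $R^*$ and deleting a removable variable lowers the dimension by one and does not increase the measure. Both lower bounds now follow from Theorem \ref{main}(a) and (\ref{asym}).

A reduced resultant with $m(R)\le B$ therefore has bounded dimension and a bounded number of variables. Its degrees are bounded by Lemma \ref{deg}. Its integer coefficients are then bounded too, by (\ref{onevar}) applied one variable at a time. So there are finitely many such polynomials, up to renaming the variables. By Lemma \ref{red}, every positive value in $[0,B]$ is an integer multiple of the measure of one of them.
\end{proof}

\end{document}
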